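# A short proof of the monodromy theorem for elliptic coinvariants of quasi-lisse vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shan, Yan and Zhu proved that the elliptic coinvariants of a quasi-lisse vertex operator algebra form a flat vector bundle off the discriminant, with monodromy factoring through $\mathrm{SL}_2(\mathbb Z)$. We give a short proof that starts from the definition of quasi-lisse. It uses Bertini's theorem, the Weierstrass equation and the existence and uniqueness theorem for linear ordinary differential equations. It needs no $\mathcal D$-module theory, no quasi-periods and no braid group. It also extends their duality theorem from the rational $C_2$-cofinite case to all quasi-lisse algebras.

## 1. The theorem

### Modular forms

Let $R=\mathbb C[g_2,g_3]=\mathbb C[E_4,E_6]$ be the graded ring of modular forms on the upper half-plane $\mathbb H$. Put $\Delta=g_2^3-27g_3^2$ and $U=\{\Delta\ne0\}\subset\mathbb C^2$. For an $R$-module $M$, write $M(u)=M/\mathfrak m_uM$ for its fibre at $u\in\mathbb C^2$.

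The Serre derivatives $\vartheta_n=\frac1{2\pi i}\frac d{d\tau}-\frac n{12}E_2$ define a derivation $\vartheta$ of $R$. Ramanujan's identities $\vartheta E_4=-E_6/3$ and $\vartheta E_6=-E_4^2/2$ say that
$$\delta:=(2\pi i)^2\vartheta=6g_3\,\partial_{g_2}+\tfrac13g_2^2\,\partial_{g_3}.$$
Let $\varepsilon=4g_2\partial_{g_2}+6g_3\partial_{g_3}$. The determinant of $\delta,\varepsilon$ is $-\frac43\Delta$, so $\vartheta,\varepsilon$ frame the tangent bundle of $U$.

By classical uniformization, $U$ is the space of lattices in $\mathbb C$. Sending the oriented basis $(\tau/\lambda,1/\lambda)$ to its lattice gives the Galois covering
$$p:\mathbb H\times\mathbb C^*\to U,\qquad p(\tau,\lambda)=(\lambda^4g_2(\tau),\lambda^6g_3(\tau)).$$
Its group is $\mathrm{SL}_2(\mathbb Z)$, acting by $\gamma(\tau,\lambda)=(\gamma\tau,\lambda/(c\tau+d))$. This covering defines the standard surjection $\pi_1(U)\to\mathrm{SL}_2(\mathbb Z)$.

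### Coinvariants

We use the Weierstrass functions only as formal series in $R((z))$:
$$\zeta=z^{-1}-\sum_{n\ge1}G_{2n+2}z^{2n+1},\qquad \wp=-\zeta',\qquad \wp'^2=4\wp^3-g_2\wp-g_3 .$$
The ring $\mathcal E=R[\wp,\wp']$ is stable under $\partial_z$, since $\wp''=6\wp^2-g_2/2$. It has the $R$-basis $\wp^j,\wp^j\wp'$ $(j\ge0)$. Comparing pole orders shows that $1,\wp,\wp',\wp'',\dots$ is another basis.

Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra, so $\dim V_n<\infty$, and let $\omega$ be its conformal vector. For $a\in V$ and $f\in R((z))$, define the $R$-linear operator $a\langle f\rangle=\operatorname{Res}_zf(z)Y(a,z)$ on $R\otimes V$. The translation and commutator formulas read
$$(L_{-1}a)\langle f\rangle=-a\langle f'\rangle,\qquad [a\langle f\rangle,b\langle g\rangle]=\sum_{j\ge0}\frac1{j!}(a_{(j)}b)\langle f^{(j)}g\rangle. \tag{1}$$
Let $\mathcal L$ be the span of the $a\langle f\rangle$ with $f\in\mathcal E$. The module of *elliptic coinvariants* is
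$$C=(R\otimes V)/N,\qquad N=\mathcal L\cdot(R\otimes V).$$
By the first formula in (1), $N$ is generated over $R$ by the elements
$$a\langle1\rangle b=a_{(0)}b,\qquad a\langle\wp\rangle b=a_{(-2)}b+\sum_{n\ge1}(2n+1)G_{2n+2}\,a_{(2n)}b. \tag{2}$$

Grade $R\otimes V$ by total weight, with grading operator $W$. The elements (2) are homogeneous when $a,b$ are, so $C$ is graded. The degree-two operator of [SYZ, §3.2] on $R\otimes V$ is
$$D=(2\pi i)^{-2}\bigl(\delta\otimes1+\omega\langle\zeta\rangle\bigr).$$

Zhu's algebra $R_V=V/\operatorname{span}\{a_{(-2)}b\}$ is a graded Poisson algebra, with product $a_{(-1)}b$ and bracket $a_{(0)}b$. One calls $V$ *quasi-lisse* if $R_V$ is finitely generated and $\operatorname{Specm}R_V$ has finitely many symplectic leaves. As usual, the leaves are then smooth locally closed subvarieties whose tangent spaces are spanned by Hamiltonian vector fields ([BG]; see [AK, §2]).

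### Solutions

A *solution* of $C$ is an $R$-linear map $\varphi:C\to\mathcal O(\mathbb H)$ such that $\varphi(Dm)=\vartheta_n\varphi(m)$ for $m$ of degree $n$. The space $\operatorname{Sol}(C)$ of solutions is the space $\operatorname{Hom}(C,\mathcal H)$ of [SYZ, §5]. The group $\mathrm{SL}_2(\mathbb Z)$ acts on it from the right by
$$(\varphi|\gamma)(m)(\tau)=(c\tau+d)^{-n}\varphi(m)(\gamma\tau)\qquad(m\in C_n).$$
The proof below includes the facts that $D$ acts on $C$ and that $\varphi|\gamma$ is a solution.

**Theorem.** *Let $V$ be a quasi-lisse vertex operator algebra.*

**(a)** *$C$ is a finitely generated $R$-module, and $D$ descends to $C$.*

**(b)** *$C$ is locally free over $U$, and a power of $\Delta$ kills its torsion. The rules $\nabla_\vartheta=D$ and $\nabla_\varepsilon=W$ define a flat connection on $C|_U$.*

**(c)** *The monodromy of $\nabla$ factors through $\mathrm{SL}_2(\mathbb Z)$.*

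**(d)** *The monodromy representation is dual to $\operatorname{Sol}(C)$.*

## 2. Previous work and what is new

Parts (a)–(c) are due to Shan, Yan and Zhu [SYZ, Propositions 3.3 and 3.4, Corollary 4.3, Theorem 4.4]. Finite generation goes back to Arakawa and Kawasetsu [AK], who deduce it from a theorem of Etingof and Schedler [ES]. Part (d) is stated for rational $C_2$-cofinite $V$ in [SYZ, Theorem 5.6]. For general quasi-lisse $V$, that paper asserts only that an invariant pairing exists.

There are two other nearby approaches. Gao and Liu [GL] obtain a horizontal frame and its modular monodromy for simple, rational, $C_2$-cofinite $V$ of CFT type, using factorization and trace functions. Arakawa, van Ekeren and Li [AEL] show that charged conformal blocks of stably quasi-lisse algebras form a holonomic $\mathcal D$-module. Under a semisimplicity hypothesis, they describe its flat sections and their Jacobi invariance.

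What is new here is the proof, together with (d) for every quasi-lisse $V$. Each step of the known proof is replaced as follows.

| Step | Proof in [SYZ] | Proof here |
|---|---|---|
| Finite generation | [AK] and [ES], which rest on holonomic $\mathcal D$-modules | Bertini's theorem and multiplication by $e^\ell$ |
| $D$ descends | Quasi-periods, Liouville's theorem, Laurent expansions and an induction with $E_2$-corrections | Differentiating the Weierstrass equation |
| Local freeness and monodromy | Coherent $\mathcal D$-modules; then $\pi_1(U)=B_3$, the kernel of $B_3\to\mathrm{SL}_2(\mathbb Z)$ and a loop generating it | One lemma on linear differential equations, which also gives (d) |

Several ideas are borrowed. Lemma 1 is the graded case of the theorem of [ES], and its exponential is an algebraic form of the Fourier transform argument of [BEG, §7]; compare the bounds in [ES, §3]. The formula in Lemma 2 is classical [FS]. The commutator computation following it and the covering $p$ also appear in [SYZ]. Differential equations for one-point functions go back to Zhu [Z]. The proof of the Theorem assumes no result of [SYZ] or [ES].

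## 3. Finite generation

**Lemma 1.** *Let $A=\bigoplus_{n\ge0}A_n$ be a finitely generated graded Poisson algebra with homogeneous bracket and $\dim A_n<\infty$. If $X=\operatorname{Specm}A$ has finitely many symplectic leaves, then $\dim A/\{A,A\}<\infty$.*

*Proof.* The $\mathbb C^*$-action given by the grading rescales the bracket, so it permutes the leaves. Since $\mathbb C^*$ has no proper subgroup of finite index, it preserves each leaf.

Let $X_0$ be the zero set of $A_{>0}$. Take $k>0$ divisible by the positive degrees in a finite set of homogeneous generators. Then the elements of $A_k$ have no common zero outside $X_0$. By Bertini's theorem, a general $\ell\in A_k$ has the following property: for each leaf $S$, the function $\ell|_S$ and its differential have no common zero on $S\setminus X_0$.

Let $J$ be the homogeneous ideal generated by all $\{a,\ell\}$ with $a\in A$. If $J$ vanishes at $x\in S$, then $d(\ell|_S)_x=0$. Differentiating $\ell(tx)=t^k\ell(x)$ at $t=1$ then gives $\ell(x)=0$, so $x\in X_0$. By the Nullstellensatz, $J$ contains a power of $A_{>0}$. Hence $\dim A/J<\infty$.

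Let $I$ be the linear span of the elements $\{a,\ell\}b+\{a,b\}$ with $a,b$ homogeneous. The second term has degree $k$ less than the first. By induction on degree, any graded complement of $J$ therefore spans $A/I$. Thus $\dim A/I\le\dim A/J$.

Now use the identity
$$e^\ell\bigl(\{a,\ell\}b+\{a,b\}\bigr)=\{a,e^\ell b\},$$
in which only finitely many terms have any given degree. Since $e^\ell$ is a unit in $A/A_{>n}$, multiplication by $e^\ell$ induces a surjection
$$A/I\twoheadrightarrow A/(\{A,A\}+A_{>n})$$
for every $n$. As $\{A,A\}$ is graded, it follows that $\dim A/\{A,A\}\le\dim A/J$. ∎

By (2), $C/(g_2,g_3)C=R_V/\{R_V,R_V\}$, which is finite-dimensional by Lemma 1. Lift a homogeneous basis to homogeneous elements of $C$. These generate $C$ over $R$, by induction on degree.

## 4. The operator $D$ descends

Let $\delta$ act on $R((z))$ coefficientwise.

**Lemma 2.** *The derivation $T=\delta-\zeta\partial_z$ satisfies $T\wp=2\wp^2-g_2/3$ and $T\wp'=3\wp\wp'$. In particular, $T\mathcal E\subset\mathcal E$.*

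*Proof.* The series $\wp'=-2z^{-3}+\cdots$ is invertible in $R((z))$. Define the odd series
$$\xi=(\delta\wp-2\wp^2+g_2/3)/\wp'.$$
Then $T_0=\delta-\xi\partial_z$ satisfies $T_0\wp=2\wp^2-g_2/3$. Applying $T_0$ to the Weierstrass equation gives
$$2\wp'\,T_0\wp'=(12\wp^2-g_2)\bigl(2\wp^2-\tfrac13g_2\bigr)-6g_3\wp-\tfrac13g_2^2=6\wp\,\wp'^2 .$$
So $T_0\wp'=3\wp\wp'$. The identity $(T_0\wp)'=T_0\wp'-\xi'\wp'$ now reads $4\wp\wp'=3\wp\wp'-\xi'\wp'$. Hence $\xi'=-\wp$. Since $\xi$ is odd, $\xi=\zeta$ and $T_0=T$. ∎

Let $f\in\mathcal E$. Since $\zeta^{(j)}\in\mathcal E$ for $j\ge1$, the formulas (1) give
$$[\omega\langle\zeta\rangle,a\langle f\rangle]\equiv(L_{-1}a)\langle\zeta f\rangle\equiv-a\langle\zeta f'\rangle\pmod{\mathcal L}.$$
Also $[\delta\otimes1,a\langle f\rangle]=a\langle\delta f\rangle$. By Lemma 2,
$$(2\pi i)^2[D,a\langle f\rangle]\equiv a\langle Tf\rangle\equiv0\pmod{\mathcal L}.$$
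Hence $DN\subset N$. This completes the proof of (a).

## 5. A horizontal frame

A *differential module* is a finitely generated graded $R$-module $M$ with a $\mathbb C$-linear operator $D$ of degree two satisfying $D(fm)=\vartheta(f)m+fDm$. Define $\operatorname{Sol}(M)$ as for $C$. By (a), $C$ is a differential module.

**Lemma 3.** *Let $M$ be a differential module, let $\tau_0\in\mathbb H$, and put $u=p(\tau_0,1)$. Evaluation at $\tau_0$ is an isomorphism $\operatorname{Sol}(M)\to M(u)^*$.*

*Proof.* Choose homogeneous generators $m_j$, of degrees $n_j$. Write $Dm_j=\sum_kb_{jk}m_k$ with $b_{jk}\in R$ of degree $n_j+2-n_k$. If $\varphi$ is a solution, the functions $y_j=\varphi(m_j)$ satisfy
$$\frac1{2\pi i}\frac{dy_j}{d\tau}=\frac{n_j}{12}E_2\,y_j+\sum_kb_{jk}\,y_k. \tag{3}$$
This linear system has holomorphic coefficients on the simply connected domain $\mathbb H$. So it has exactly one solution on $\mathbb H$ for each initial value at $\tau_0$. Uniqueness shows that evaluation is injective, for every differential module.

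For surjectivity, let $F$ be the free module on generators $e_j$ of degrees $n_j$. Make it a differential module by setting $De_j=\sum_kb_{jk}e_k$. The map $F\to M$, $e_j\mapsto m_j$, commutes with $D$. Its kernel $K$ is thus a differential module, since $R$ is Noetherian.

Given $\mu\in M(u)^*$, solve (3) with $y_j(\tau_0)=\mu(m_j)$. By the Leibniz rule, $e_j\mapsto y_j$ defines a solution $\varphi$ of $F$. Its value at $\tau_0$ is the pullback of $\mu$. So $\varphi|_K$ is a solution of $K$ vanishing at $\tau_0$. By injectivity for $K$, we get $\varphi|_K=0$. Hence $\varphi$ descends to a solution of $M$ with value $\mu$. ∎

**Proof of (b).** For $\varphi\in\operatorname{Sol}(C)$, define $\hat\varphi:C\to\mathcal O(\mathbb H\times\mathbb C^*)$ by
$$\hat\varphi(m)(\tau,\lambda)=\varphi(\lambda^Wm)(\tau).$$
This map is $R$-linear when $R$ acts through $p$. So at each $x=(\tau,\lambda)$ it gives a functional $\hat\varphi_x$ on $C(p(x))$. The automorphism $\lambda^W$ identifies $C(p(\tau,\lambda))$ with $C(p(\tau,1))$. Lemma 3 therefore gives, for every $x$, an isomorphism
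$$\operatorname{Sol}(C)\xrightarrow{\ \sim\ }C(p(x))^*,\qquad\varphi\mapsto\hat\varphi_x. \tag{4}$$

Thus all fibres of $C$ over $U$ have the same dimension $r$. By Nakayama's lemma, $C$ has $r$ generators on a Zariski neighbourhood of any point of $U$. They form a basis of every fibre there, so the coefficients of any relation among them vanish identically. Hence $C|_U$ is locally free. The torsion submodule is finitely generated and vanishes on $U$, so a power of $\Delta$ kills it.

Since $\vartheta,\varepsilon$ frame the tangent bundle, $D$ and $W$ define a connection $\nabla$ on $C|_U$. Consider the vector fields
$$\tilde\varepsilon=\lambda\partial_\lambda,\qquad\tilde\vartheta=\lambda^2\Bigl(\frac1{2\pi i}\partial_\tau-\frac{E_2}{12}\lambda\partial_\lambda\Bigr).$$
They send $\lambda^nh(\tau)$ to $n\lambda^nh$ and $\lambda^{n+2}\vartheta_nh$, respectively. Taking $h=g_2,g_3$ shows that they are the lifts of $\varepsilon,\vartheta$ under $p$. Taking $h=\varphi(m)$ shows that
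$$\tilde\varepsilon\,\hat\varphi(m)=\hat\varphi(Wm),\qquad\tilde\vartheta\,\hat\varphi(m)=\hat\varphi(Dm). \tag{5}$$
These equations say that $\hat\varphi$ is a horizontal section of the dual of $p^*C$. By (4), a basis of $\operatorname{Sol}(C)$ gives a global horizontal frame. So $p^*\nabla$ is trivial, and $\nabla$ is flat. ∎

**Proof of (c) and (d).** By (4) and (5), the $\hat\varphi$ are all the global horizontal sections of the dual of $p^*C$. Deck transformations therefore permute them. For $m\in C_n$,
$$\hat\varphi(m)(\gamma x)=\lambda^n(c\tau+d)^{-n}\varphi(m)(\gamma\tau).$$
So $\varphi|\gamma$ is a solution, and $\hat\varphi_{\gamma x}=\widehat{(\varphi|\gamma)}_x$.

Fix $x$ and put $u=p(x)$. By (4), $(m,\varphi)=\hat\varphi_x(m)$ is a perfect pairing of $C(u)$ with $\operatorname{Sol}(C)$. Let $\alpha$ be a loop at $u$ whose lift runs from $x$ to $\gamma x$, and let $P_\alpha$ be its parallel transport. Since $\hat\varphi$ is horizontal, $\hat\varphi_{\gamma x}(P_\alpha m)=\hat\varphi_x(m)$. That is,
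$$(P_\alpha m,\ \varphi|\gamma)=(m,\varphi).$$
Hence $P_\alpha$ depends only on $\gamma$, and the two representations are dual. ∎

This completes the proof of the Theorem.

## 6. Complement: the singular fibres

For completeness we also prove [SYZ, Proposition 5.2 and Theorem 5.3]. Nothing above depends on this section. It uses the following standard facts.

1. The operators $Y[a,z]=Y(e^{2\pi izL_0}a,e^{2\pi iz}-1)$ define a vertex operator algebra isomorphic to $V$ ([Z, §4.2]; see also [AEL, §3.1]). We may therefore form $C$ using $Y[\,\cdot\,,z]$.

2. Zhu's associative algebra $A(V)$ is the quotient of $V$ by the span of the elements $a\circ b=\operatorname{Res}_w(1+w)^{\operatorname{wt}a}w^{-2}Y(a,w)b$. Its commutator $[a,b]$ is the class of $\operatorname{Res}_w(1+w)^{\operatorname{wt}a-1}Y(a,w)b$ [Z, §2.1].

3. If $V$ is rational, then $A(V)$ is finite-dimensional and semisimple. Its simple modules are the top levels $M^j(0)$ of the irreducible $V$-modules $M^1,\dots,M^s$. Each level $M^j(n)$ is finite-dimensional [Z, DLM].

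4. Let $o(v)$ be the degree-preserving mode of $v$. The formal traces $t_j(v)=\sum_n\operatorname{tr}_{M^j(n)}o(v)\,q^n$, extended linearly over $R\subset\mathbb C[[q]]$, kill the elements (2) formed with $Y[\,\cdot\,,z]$ [Z, Proposition 4.3.6].

**Proposition.** *The fibre of $C$ at the origin is $R_V/\{R_V,R_V\}$. At every other point of $\{\Delta=0\}$ it is isomorphic to $A(V)/[A(V),A(V)]$. If $V$ is rational and quasi-lisse (for example, rational and $C_2$-cofinite), then the torsion of $C$ is finite-dimensional and is killed by powers of $E_4$ and $E_6$.*

*Proof.* The fibre at the origin was computed in §3. The other points of $\{\Delta=0\}$ form one $\mathbb C^*$-orbit. Since $C$ is graded, it suffices to treat the point $u_\infty$ given by $q=0$.

Put $w=e^{2\pi iz}-1$. At $u_\infty$ we have $\wp=(2\pi i)^2(1+w)w^{-2}-\pi^2/3$. Changing variables in the residues gives
$$a\langle1\rangle b=\frac1{2\pi i}\operatorname{Res}_w(1+w)^{\operatorname{wt}a-1}Y(a,w)b,\qquad a\langle\wp\rangle b=2\pi i\,(a\circ b)-\frac{\pi^2}3\,a\langle1\rangle b.$$
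By fact 2, $C(u_\infty)=A(V)/[A(V),A(V)]$.

Now let $V$ be rational and quasi-lisse. By fact 3, the constant terms of $t_1,\dots,t_s$ form a basis of $C(u_\infty)^*$. Choose $v_1,\dots,v_s\in V$ representing the dual basis. The matrix $(t_j(v_k))$ is invertible over $\mathbb C[[q]]$, so by fact 4 the $v_k$ are $R$-linearly independent in $C$. By Nakayama's lemma they generate $C$ near $u_\infty$. Thus $C$ is free near $u_\infty$.

Together with (b), this shows that $C$ is locally free away from the origin. Its torsion is finitely generated and supported at the origin, which proves the last assertion. ∎

## References

[AEL] T. Arakawa, J. van Ekeren, H. Li, *Modular invariance of characters of quasi-lisse vertex algebras*, arXiv:2605.29921.

[AK] T. Arakawa, K. Kawasetsu, *Quasi-lisse vertex algebras and modular linear differential equations*, Progr. Math. 326 (2018), 41–57.

[BEG] Yu. Berest, P. Etingof, V. Ginzburg, *Morita equivalence of Cherednik algebras*, J. reine angew. Math. 568 (2004), 81–98.

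[BG] K. A. Brown, I. Gordon, *Poisson orders, symplectic reflection algebras and representation theory*, J. reine angew. Math. 559 (2003), 193–216.

[DLM] C. Dong, H. Li, G. Mason, *Twisted representations of vertex operator algebras*, Math. Ann. 310 (1998), 571–600.

[ES] P. Etingof, T. Schedler, *Poisson traces and D-modules on Poisson varieties*, with an appendix by I. Losev, Geom. Funct. Anal. 20 (2010), 958–987.

[FS] G. Frobenius, L. Stickelberger, *Ueber die Differentiation der elliptischen Functionen nach den Perioden und Invarianten*, J. reine angew. Math. 92 (1882), 311–327.

[GL] X. Gao, J. Liu, *Trace-function frames and modularity of genus-one conformal blocks*, arXiv:2508.01294.

[SYZ] P. Shan, W. Yan, Y. Zhu, *Elliptic coinvariants of quasi-lisse vertex operator algebras*, arXiv:2611.36266.

[Z] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996), 237–302.
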